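\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Cohom}{\operatorname{Cohom}}
\newcommand{\interior}{\operatorname{int}}

\title[Minimal hypersurfaces in cohomogeneity two]{Infinitely many equivariant minimal hypersurfaces in cohomogeneity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

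\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act isometrically with cohomogeneity two on a closed Riemannian manifold $M$. We show that $M$ contains infinitely many closed, smoothly immersed, minimal $G$-hypersurfaces if $\Ric_M>0$, if $\dim M\leq 4$, or if $G$ is a torus. The metric is not assumed to be generic. For general actions, under a dimension assumption at the corners of $M/G$, the same holds outside one explicit degenerate configuration. As an application, a closed three-manifold with a nonzero Killing field that vanishes somewhere contains infinitely many immersed minimal two-spheres.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Closed minimal hypersurfaces}
Yau \cite{Yau} conjectured that every closed three-manifold contains infinitely many immersed minimal surfaces. In ambient dimensions three to seven, min-max theory gives infinitely many embedded minimal hypersurfaces. This was shown by Marques--Neves \cite{MN} for positive Ricci curvature, by Irie--Marques--Neves \cite{IMN} for generic metrics, using the Weyl law of \cite{LMN}, and by Song \cite{Song} for all metrics.

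Dimension two is different. There may be only three simple closed geodesics, and the existence of infinitely many immersed ones, due to Bangert \cite{Ban} and Franks \cite{Fra}, rests on surface dynamics.

\subsection{Equivariant minimal hypersurfaces}
Let a compact Lie group $G$, with identity component $G_0$, act isometrically on a closed connected Riemannian manifold $M^{n+1}$, and put $\Cohom(G)=\min_x\codim(G\cdot x)$. By a \emph{minimal $G$-hypersurface} we mean the $G$-invariant image of a smooth minimal immersion of a closed $n$-manifold.

T.~Wang \cite{Wang} proved a Weyl law for the equivariant volume spectrum whenever $\Cohom(G)\geq 2$. When all orbits have codimension between three and seven, he deduced that embedded minimal $G$-hypersurfaces are dense for generic invariant metrics. X.~Li and T.~Wang \cite{LW} then obtained infinitely many without genericity. In cohomogeneity one there may be just one, as for $SO(n+1)$ acting on the round $S^{n+1}$. This leaves a single case.

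\begin{question}\label{Q}
If $\Cohom(G)=2$, does $M$ contain infinitely many minimal $G$-hypersurfaces?
\end{question}

This is the classical setting of Hsiang--Lawson \cite{HL} and Hsiang \cite{Hs}, whose examples come from explicit equations for particular metrics. For general metrics, it is noted in \cite{Wang} that min-max hypersurfaces may be singular in this case. An Allen--Cahn approach to existence was developed by Caju--Gaspar--Marx-Kuo \cite{CGM}. Since the hypersurfaces may cross each other, the counting arguments of \cite{MN,Song,LW} do not apply.

Here $M/G_0$ is a two-dimensional orbifold, and the singular orbits form edges which meet at \emph{corners} (see \S\ref{S:orbit}). We assume that either
\begin{align}
&\text{every corner orbit has codimension at most $7$; or}\tag{\dag}\label{dag}\\
&\Ric_M>0.\tag{\ddag}\label{ddag}
\end{align}
The first condition is weaker than the upper bound on the codimension of orbits used in \cite{Wang}.

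\begin{theorem}\label{T:main}
Suppose $\Cohom(G)=2$ and either \eqref{dag} or \eqref{ddag} holds. Then $M$ contains infinitely many minimal $G$-hypersurfaces, unless both of the following are true:
\begin{itemize}
\item[(i)] $M/G_0$ is homeomorphic to a disk;
\item[(ii)] some two-sided minimal $G_0$-hypersurface has a positive Jacobi field and passes through an orbit of codimension at least $5$.
\end{itemize}
If $M$ has singular orbits, the hypersurfaces can be chosen to pass through singular orbits.
\end{theorem}

\begin{corollary}\label{C:main}
Question \ref{Q} has a positive answer for every invariant metric of positive Ricci curvature. It has a positive answer for every invariant metric if $\dim M\leq 4$ or if $G_0$ is a torus.
\end{corollary}

In dimension three the topology of the surfaces is also controlled.

\begin{corollary}\label{C:spheres}
A closed connected Riemannian three-manifold with a nonzero Killing field that vanishes somewhere contains infinitely many immersed minimal two-spheres.
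\end{corollary}

\begin{remark}
Theorem \ref{T:main} does not answer Question \ref{Q} in every case. We do not know whether the exceptional configuration, described more precisely in Theorem \ref{T:chords}, can occur. Corner orbits of codimension at least $8$ are treated only under \eqref{ddag}.
\end{remark}

\subsection{Key ingredients}
Minimal $G$-hypersurfaces correspond to geodesics in $M/G$ for a metric weighted by the volume of the orbits \cite{HL}. Without singular orbits, Theorem \ref{T:main} reduces to Lange's orbifold version \cite{Lan} of the Bangert--Franks theorem.

Our subject is the case with singular orbits. The weighted metric then degenerates on the boundary, and its geodesic flow is only continuous. We look for \emph{chords}, that is, geodesics joining the boundary to itself. They resemble the brake orbits of Seifert \cite{Sei}. But a harmonic oscillator with irrational frequency ratio has only two brake orbits, so the rate at which the weight vanishes has to enter the proof.

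Assume there are finitely many chords. Following Song \cite{Song}, we cut the orbit space along chords with a contracting side and obtain a core. Curve shortening gives a simple chord inside the core, and the vectors crossing it form a Birkhoff section \cite{Bir}. Time reversal factors the return map into two involutions, and chords arise from intersections of iterates of their fixed curves.

These curves spiral around the sets of geodesics that escape from the core. This twisting is familiar near neck orbits from Conley \cite{Con} and de Paulo--Salom\~ao \cite{dPS}. Here it must be handled for degenerate chords, whose stable sets need not be manifolds. We show that it always produces infinitely many chords. If nothing escapes, an area argument in the spirit of Kang \cite{Kang} leaves exactly two chords and an irrational rotation number. Estimating that number near the two chords leads to (ii).

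\subsection{Outline}
In Section \ref{S:prelim} we construct the geodesic flow on the orbit space and reduce the problem to Theorem \ref{T:chords}. In Section \ref{S:core} we study simple chords and build the core. In Section \ref{S:mirror} we show that the core is the whole orbit space. The main results are proved in Section \ref{S:proof}.

\section{Preliminary}\label{S:prelim}

If $\Sigma$ is a minimal $G_0$-hypersurface, then $G\cdot\Sigma$ is a finite union of such. We therefore assume that $G$ is connected.

\subsection{The weighted orbit space}\label{S:orbit}
Since $\Cohom(G)=2$, the quotient $(M/G,g)$ is a Riemannian orbifold, and smooth invariant functions descend to smooth functions on it \cite{LT,Lyt}. Let $\vartheta$ be the volume of the principal orbits. Up to a constant, $\vartheta^2$ is the elementary symmetric function of degree $n-1$ in the eigenvalues of the Gram matrix of the Killing fields of the action. So $\vartheta^2$ extends smoothly to $M$ and vanishes exactly on the singular orbits.

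At a singular orbit, the identity component of the isotropy group acts on the slice with quotient a wedge of angle $\pi/N$. The volume of its orbits is a product of powers of the linear forms that define the walls \cite{HL}. Dividing $\vartheta^2$ by the square of this product gives the following local forms, with $u$ smooth.
\begin{itemize}
\item \emph{Edges} ($N=1$). The slice is $\R\oplus\R^{m+1}$ with $m\geq1$, and the orbit has codimension $m+2$. In Fermi coordinates, $g=a^2dx^2+dy^2$ and $\vartheta=y^me^u$. We call $m$ the \emph{multiplicity} of the edge.
\item \emph{Corners} ($N\geq2$). In geodesic polar coordinates, $0\le\varphi\le\pi/N$,
\[
\vartheta=r^dw(\varphi)e^u,\qquad w=\sin^{m_1}\tfrac{N\varphi}{2}\,\cos^{m_2}\tfrac{N\varphi}{2},\qquad d=\tfrac N2(m_1+m_2).
\]
The orbit has codimension $d+2$. The function $w$ has one interior critical point $\varphi_0$, and $(\log w)''(\varphi_0)=-Nd$.
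\end{itemize}

Suppose from now on that singular orbits exist, and regard their image as a boundary. Then $M/G$ is a compact two-orbifold with nonempty boundary, so it has a finite regular cover $X$ which is an orientable surface \cite{Sco}. We lift $g$ and $\vartheta$ to $X$. They have the above form along $\bd X$.

The words \emph{geodesic}, \emph{length} and \emph{convex} refer to the metric $\vartheta^2g$ on $\interior X$. Geodesics lift to invariant hypersurfaces with zero mean curvature \cite{HL}. We parametrize them by $g$-arclength $s$.

\subsection{The geodesic flow}
Let $Y$ be the unit tangent bundle of $(X,g)$ with each fiber over $\bd X$ collapsed to a point. It is compact.

\begin{proposition}\label{P:flow}
Exactly one geodesic $\alpha_x$ issues from each $x\in\bd X$. If an orbit that reaches $x$ is continued by retracing $\alpha_x$, the geodesic flow becomes a continuous flow on $Y$. Along an edge, the $\alpha_x$ form a foliation which is smooth up to the edge and orthogonal to it.
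\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{Edges.} The geodesic equation says that the $g$-curvature equals the normal derivative of $\log\vartheta$. Let $\theta$ be the angle between the velocity and $\bd_x$, and use the time $\tau$ with $d\tau=ds/y$. Then
\[
x'=y\,a^{-1}\cos\theta,\qquad y'=y\sin\theta,\qquad \theta'=m\cos\theta+y\,b(x,y,\theta),
\]
with $b$ smooth up to $y=0$. On $\{y=0\}$, $x$ is constant and $\theta$ moves from $-\pi/2$ to $\pi/2$. The two lines of equilibria are normally hyperbolic. The eigenvalues are $0,1,-m$ at $\theta=\pi/2$, and their negatives at $\theta=-\pi/2$. The unstable manifold of the first line is a smooth graph $\theta=\theta(x,y)$, and its orbits are the $\alpha_x$.

Consider an orbit starting near $\{y=0\}$. While $\theta$ is near $-\pi/2$, $y$ decreases exponentially. Unless the orbit is a reversed $\alpha_x$, it then moves in bounded time to $\theta$ near $\pi/2$. Afterwards $y$ increases exponentially and the orbit approaches the unstable manifold. Since $|x'|+|s'|\leq Cy$, this proves uniqueness and continuity at edge points. It also shows that a geodesic with lowest height $y_0$, attained at $s_0$, satisfies near the edge
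\begin{equation}\label{E:height}
y(s)\geq c\,(y_0+|s-s_0|).
\end{equation}

{\bf Step 2.} \emph{Corners.} Let $\chi$ be the angle between the velocity and $\bd_r$, and put $d\tau=ds/r$. The equations for $(r,\varphi,\chi)$ extend to $r=0$. By Step 1, with $r$ as a parameter, they define a continuous flow after the fibers over the two edges are collapsed. On the compact set $\{r=0\}$ this is the flow of the flat wedge modulo scaling, for which
\[
(w\cos\chi)'=(d+1)\,w\sin^2\chi .
\]
Thus $w\cos\chi$ is strictly increasing except at two equilibria, the incoming and the outgoing ray $\varphi=\varphi_0$. At the outgoing ray, $r$ grows like $e^\tau$ and the linearized equation is
\begin{equation}\label{E:cone}
\psi''+(d+1)\psi'+Nd\,\psi=0 ,
\end{equation}
whose solutions decay. So this equilibrium is hyperbolic with a one-dimensional unstable manifold, which is $\alpha_x$. An orbit starting near $\{r=0\}$ may first stay near the incoming ray, where $r$ decreases exponentially. If it leaves, it comes close to the outgoing ray in bounded time and then follows $\alpha_x$. This proves the claims at corners.
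\end{proof}

We call $\alpha_x$ the \emph{shot} from $x$. A \emph{chord} is a shot that reaches $\bd X$ again, stopped at that moment. It is \emph{simple} if it is embedded, and \emph{singular} if it ends at a corner. There are only finitely many singular chords. A chord gives a periodic orbit in $Y$, and we call one traversal of it a \emph{pass}.

The following facts will be used freely.
\begin{itemize}
\item Two geodesics that are tangent somewhere, or end at the same point of $\bd X$, coincide.
\item Orbit segments of unit time have length bounded below, by compactness. So a maximal geodesic of finite length is a chord.
\item The flow preserves a finite Liouville measure, and almost no orbit meets $\bd X$.
\item Small circles $\{r=c\}$ about a corner are strictly convex and orthogonal to the edges. In particular, $r$ initially increases along shots starting near the corner.
\end{itemize}

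Where shots from an edge form a foliation, let $h$ label the shots and let $t$ be the length along them. By the Gauss lemma, $\vartheta^2g=dt^2+J^2dh^2$. Near the edge, $J$ is $t^{m/(m+1)}$ times a smooth positive function of $(h,t^{1/(m+1)})$. So $\bd_h\log J$ is bounded, and $\bd_tJ>0$ for small $t$. For the unit tangent $v$ of a geodesic, the \emph{momentum} $p=\langle v,\bd_h\rangle=J^2dh(v)$ satisfies $|p|\leq J$ and
\begin{equation}\label{E:clairaut}
dp=p\,(\bd_h\log J)\,dh .
\end{equation}
In particular $p$ keeps its sign, and $p=0$ exactly on the shots.

\subsection{Chords and minimal hypersurfaces}

\begin{lemma}\label{L:lift}
A nonsingular chord lifts to a two-sided minimal $G$-hypersurface. Infinitely many chords give infinitely many such hypersurfaces.
\end{lemma}

\begin{proof}
The orbits through a horizontal lift of the chord form an immersed hypersurface with zero mean curvature, cooriented by the normal of the chord in $X$. The chord is orthogonal to the edges. So in the slice $\R\oplus\R^{m+1}$ at an endpoint, each branch is a rotationally symmetric $C^1$ graph over $\R^{m+1}$. The resulting $C^1$ hypersurface is minimal off a submanifold of codimension $m+1\geq2$. It is therefore stationary, and smooth by elliptic regularity. The last claim holds because $X\to M/G$ is a finite cover and only finitely many chords are singular.
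\end{proof}

A chord is \emph{unstable} if some compactly supported normal variation has negative second variation, and \emph{stable} otherwise. On an unstable chord there is a compact subarc on which every nonzero Jacobi field changes sign. Since $\vartheta$ vanishes at least to first order at the endpoints, a smooth variation can be cut off there at arbitrarily small cost.

\begin{lemma}\label{L:unstable}
Under \eqref{dag} every singular chord is unstable. Under \eqref{ddag} every chord is unstable.
\end{lemma}

\begin{proof}
At a corner the Jacobi equation is asymptotic to \eqref{E:cone}. If $d\leq5$, then $4Nd\geq 8d>(d+1)^2$, so its solutions oscillate. Under \eqref{ddag}, cut off the unit normal variation of the lifted hypersurface.
\end{proof}

The rest of the paper is mainly devoted to the following result.

\begin{theorem}\label{T:chords}
Suppose every singular chord is unstable and $X$ has only finitely many chords. Then $X$ is a disk with exactly two chords. They are simple and cross once. One of them is nonsingular, has a positive Jacobi field which is smooth up to its endpoints, and has an endpoint on an edge of multiplicity at least $3$.
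\end{theorem}

\emph{The two hypotheses of Theorem \ref{T:chords} are in force until the end of its proof.}

\section{Simple chords and the core}\label{S:core}

\subsection{Contracting and expanding sides}\label{S:collar}
Let $\beta$ be a stable simple chord. Its endpoints $A,B$ lie on edges. The Jacobi field given by the shots near $A$ has no interior zero. Otherwise, extending it by zero and rounding the corner would make $\beta$ unstable. So these shots foliate a neighborhood of any compact part of $\beta\setminus\{B\}$, and likewise for $B$.

Let $t_A,t_B$ be the lengths along the two families. Near the midpoint of $\beta$, the set $\mu=\{t_A=t_B\}$ is a curve transverse to $\beta$. Parametrize it by arclength $x$, with $\mu(0)\in\beta$. The two shots ending at $\mu(x)$ form a \emph{leaf}, of length $\ell(x)=2t_A(\mu(x))$. The leaves fill a collar of $\beta$, and we let $h=x$ on the leaf through $\mu(x)$. A leaf is a chord exactly when $\ell'(x)=0$. Hence $\ell'(x)\neq0$ for small $x\neq0$.

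Let $e=\mu'$, let $\nu$ be the unit normal of $\mu$ pointing toward $B$, and write $\ell'=2\sin\epsilon$. On $\mu$ we have
\[
\nabla t_A=\sin\epsilon\;e+\cos\epsilon\;\nu,\qquad \nabla t_B=\sin\epsilon\;e-\cos\epsilon\;\nu ,
\]
and $J=\cos\epsilon$ on both halves of the collar. For $v=v_1e+v_2\nu$, the derivative $dh(v)$ equals $v_1-v_2\tan\epsilon$ on the half containing $A$, and $v_1+v_2\tan\epsilon$ on the other half. Therefore:
\begin{equation}\label{E:jump}
\text{at a crossing of $\mu(x)$, $p$ jumps by at most $|\ell'(x)|$, with the sign of $\ell'(x)$.}
\end{equation}

\begin{definition}
The side $\{h>0\}$ of a stable simple chord is \emph{contracting} if $\ell'>0$ for small $x>0$, and \emph{expanding} otherwise. The same applies to the other side after reversing $x$. Unstable chords have no contracting side.
\end{definition}

By \eqref{E:clairaut} and \eqref{E:jump}, on a contracting side $p$ can change sign only from negative to positive, and the sets $\{0\leq h\leq c\}$ are convex. On an expanding side $p$ can change sign only from positive to negative. If an orbit stays on one side in the collar for all positive time, then $h$ is eventually monotone. Its limit orbits lie in a leaf which is a chord, so it converges to $\beta$.

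\begin{lemma}\label{L:noncontract}
Fix a side of a simple chord $\beta$ which is not contracting.
\begin{itemize}
\item[(a)] Arbitrarily near $\beta$ on this side, there are shorter paths joining the two ends of the collar in $\bd X$.
\item[(b)] Let $U$ be a neighborhood of the orbit of $\beta$ in $Y$. An orbit through a point on this side, close enough to $\beta$ in $Y$, crosses $\beta$ in forward or backward time before leaving $U$.
\item[(c)] A shot from this side, starting close to an endpoint of $\beta$, is simple and stays close to $\beta$ until it crosses $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\beta$ is unstable. For (a), vary by the first eigenfunction on a long subarc. Every nearby geodesic crosses $\beta$ during each pass, because Jacobi fields change sign. This gives (b) and (c).

On an expanding side, the leaves give (a). Along any orbit, $h$ is nonincreasing in one time direction as long as it is positive. For a shot, $h$ is constant up to $\mu$ and then strictly decreasing. An orbit that stays in a thin collar for a unit of time is close to $\beta$ in $Y$. So it remains to show that an orbit with nonincreasing $h$ reaches $\beta$. If not, it converges to $\beta$, and $p\to0$. But $p<0$ after the first crossing of $\mu$, and each jump increases $|p|$. By \eqref{E:clairaut}, the remaining change of $\log|p|$ is bounded by a multiple of the total variation of $h$. Hence $|p|$ is bounded below, a contradiction.
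\end{proof}

\subsection{The core}
Cut $X$ along a possibly empty family of disjoint simple chords, and take a component $D$. We call $D$ \emph{admissible} if every chord in $\bd D$ is contracting on the side facing $D$. These are the \emph{boundary chords} of $D$. The other chords contained in $D$ are \emph{interior}. The surface $X$ is admissible. Fix an admissible $D$ with the fewest interior simple chords, and put $\bd_0D=\bd D\cap\bd X$.

\begin{lemma}\label{L:disk}
$D$ is a disk, and no interior simple chord has a contracting side.
\end{lemma}

\begin{proof}
If $D$ is not a disk, then $H_1(D,\bd D;\mZ_2)\neq0$. Collapsing $\bd_0D$ to a point gives a compact, locally contractible length space. So there is a shortest path with endpoints on $\bd_0D$ and nonzero homology class. After passing to a subpath, it is an interior chord.

Suppose this chord crosses itself, and write it as $c_1\cdot c_2\cdot c_3$ with $c_2$ a loop and $c_1$ no longer than $c_3$. The shorter path $c_1\cdot c_3$ has zero class. Then $c_1\cdot c_2\cdot c_1^{-1}$ has nonzero class, is no longer than the chord, and has a corner. This is impossible, so the chord is simple.

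By Lemma \ref{L:noncontract}(a) both of its sides are contracting. It does not separate $D$, so cutting along it contradicts the choice of $D$. Hence $D$ is a disk. If an interior simple chord had a contracting side, the component on that side would again contradict the choice of $D$.
\end{proof}

\begin{proposition}\label{P:exist}
$D$ contains an interior simple chord.
\end{proposition}

\begin{proof}
We first build a concave disk and then sweep across it. The two steps adapt ideas of Lawson--Michelsohn \cite{LM} and Montezuma \cite{Mon}.

{\bf Step 1.} \emph{There is a closed disk $\Delta\subset\interior D$ whose piecewise smooth boundary bends toward $\bd D$ at every point.}

Near each boundary chord take a leaf $\{h=c\}$, which has a strictly convex corner on $\mu$. Rotate its two halves slightly about this corner, so that each runs toward its edge with small momentum directed away from the chord. The corner stays convex.

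Near each corner of $X$ in $D$ take a small circle, and follow it toward an edge. Its momentum with respect to the shots tends to zero at the edge. By strict convexity, shortly before the edge this momentum is nonzero and directed away from the corner. From such a point, continue along a geodesic with smaller momentum of the same sign. This creates a convex corner.

Since $|p|\leq J$, each geodesic end just constructed becomes tangent to a curve $\{t=\delta\}$. Here $\delta\to0$ as the momentum tends to zero, so we can arrange the same small $\delta$ for all ends. Join consecutive points of tangency along $\{t=\delta\}$. These arcs bend toward the edges because $\bd_tJ>0$. The resulting closed curve is $\bd\Delta$.

{\bf Step 2.} \emph{Curve shortening.} For small $\varepsilon$, remove part of the $\varepsilon$-neighborhood of $\bd_0D$, so as to obtain a disk $D^\varepsilon$ whose new boundary is smooth. Give $D^\varepsilon$ a smooth metric with the following properties:
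\begin{itemize}
\item it is bounded by $Cg$, and equals $\vartheta^2g$ outside the $\varepsilon$-neighborhood of $\bd_0D$;
\item it is a product near the new boundary;
\item the boundary chords remain geodesics and meet the new boundary orthogonally.
\end{itemize}
The double of $D^\varepsilon$ along the new boundary is a smooth surface with a reflection, and its boundary is geodesic or empty.

Fix an isotopy of embedded arcs in $D$ between two edge points. Choose the first and last arcs disjoint from $\Delta$, with $\Delta$ on the left of the first and on the right of the last. After adjusting their ends and doubling, we get a path of symmetric embedded closed curves with lengths bounded independently of $\varepsilon$.

Run curve shortening flow on these curves. They remain symmetric, embedded and inside the double. By Grayson's theorem \cite{Gra}, each either shrinks to a point or subconverges to a closed geodesic. By Step 1 and the maximum principle, a curve that is disjoint from $\Delta$ remains so. The parameters for which $\Delta$ eventually lies on the left, and those for which it eventually lies on the right, form disjoint nonempty open sets. Hence some curve meets $\Delta$ for all time.

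This curve cannot shrink to a point, since that point would be fixed by the reflection. So we obtain a geodesic arc of bounded length which meets $\Delta$, ends on the new boundary, and has no transverse self-crossing. As $\varepsilon\to0$, a subsequence converges to a maximal geodesic of finite length through $\Delta$ with no self-crossing. This is an interior simple chord.
\end{proof}

\subsection{Absence of trapped geodesics}
Fix an interior simple chord $\beta$. It divides $D$ into two disks $D_+$ and $D_-$. We stop an orbit when it crosses a boundary chord, and say that it is \emph{absorbed} by a boundary chord $\gamma$ if it crosses $\gamma$ or converges to $\gamma$.

\begin{lemma}\label{L:trap}
Let $\Lambda\subset D_+\setminus\beta$ be the projection of a compact connected union of orbits. Then $\Lambda\subset\bd D$. The same holds for $D_-$.
\end{lemma}

\begin{proof}
Suppose $\Lambda$ meets $\interior D_+$. If $\Lambda$ meets $\bd D$, put $\Lambda'=\Lambda$. Otherwise let $\Lambda'$ be the union of $\Lambda$ and a shortest path in $D_+$ from $\Lambda$ to $\bd X$. This path is part of a shot and avoids $\beta$. In a small convex ball centered in $\interior X$, the complement of $\Lambda'$ has convex components, because each geodesic of $\Lambda$ runs across the ball.

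Consider paths in $D_+\setminus\Lambda'$ that join the endpoints of $\beta$. They may run along $\bd X$ at no cost. Let $c_i$ be a length-minimizing sequence of simple such paths. Fix an arc in $\interior D_+$ from a point of $\Lambda$ to an interior point of $\beta$. Since $\Lambda'$ is connected and meets $\bd D_+\setminus\beta$, every $c_i$ meets this arc.

Pass to a limit $\kappa$ through a point of the arc, continued until it reaches $\bd X$. By the convexity noted above, $\kappa$ is a geodesic; otherwise the $c_i$ could be shortened by a fixed amount. It has finite length and no self-crossing, so it is an interior simple chord, possibly $\beta$. By Lemma \ref{L:disk} it has no contracting side.

No geodesic of $\Lambda'$ crosses $\kappa$. So either $\kappa\cap\Lambda'=\emptyset$ or $\kappa\subset\Lambda$. In the second case, along a subsequence, the parts of $c_i$ converging to $\kappa$ lie on one side of it. The added path does not abut on that side. By Lemma \ref{L:noncontract}(b), $\Lambda$ does not accumulate on that side either, since its geodesics would then cross $\kappa$.

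In both cases the $c_i$ can be modified in a one-sided neighborhood of $\kappa$ that lies in $D_+$ and is free of $\Lambda'$. Insert there the shorter path of Lemma \ref{L:noncontract}(a). The connecting pieces near $\bd X$ have arbitrarily small length. So the $c_i$ are shortened by a fixed amount, a contradiction.
\end{proof}

\begin{corollary}\label{C:trap}
An orbit in $\interior D_\pm$ either reaches $\beta$ in forward time or is absorbed. It cannot be absorbed in both time directions without meeting $\beta$. In particular, every shot in $D_\pm$ other than the boundary chords meets $\beta$.
\end{corollary}

\begin{proof}
Suppose a forward orbit stays in $D_\pm\setminus\beta$. Its $\omega$-limit set avoids $\beta$ by Lemma \ref{L:noncontract}(b). By Lemma \ref{L:trap} that set is a boundary chord. For the second claim, apply Lemma \ref{L:trap} to the closure of the orbit. The two time directions of a shot coincide.
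\end{proof}

\section{Mirrors and escaping geodesics}\label{S:mirror}

\subsection{The section}
Let $S$ be the set of unit vectors at interior points of $\beta$ that point into $D_+$. It is an open disk, with a finite area form given by the flux of the Liouville measure.

For $v\in S$, the \emph{$+$ excursion} of $v$ is its orbit until it next meets $\beta$. The \emph{$-$ excursion} is the same for $-v$. For a boundary chord $\gamma$ of $D_\pm$, let $K_\gamma$ be the set of $v$ whose $\pm$ excursion is absorbed by $\gamma$. Let $K_\pm$ be the union of these disjoint sets.

For $v\notin K_\pm$, let $\sigma_\pm(v)\in S$ be the vector tangent to the $\pm$ excursion at its end. By Proposition \ref{P:flow} and Corollary \ref{C:trap}, $\sigma_\pm$ is a continuous involution of the open set $S\setminus K_\pm$. It preserves area. It reverses orientation, because reversing velocities changes the sign of the flux form.

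Remove from $\bd X\cap D_\pm$ the endpoints of $\beta$ and of the boundary chords. The shots from each remaining open arc reach $\beta$, and their tangent vectors there trace an arc in $S\setminus K_\pm$. We call it a \emph{mirror}. The mirrors make up the fixed set of $\sigma_\pm$. If $D_\pm$ has boundary chords $\gamma_1,\dots,\gamma_k$, listed in order, then it has mirrors $I_0,\dots,I_k$, and $\gamma_j$ lies between $I_{j-1}$ and $I_j$. By Lemma \ref{L:noncontract}(c), the outer ends of $I_0$ and $I_k$ leave every compact subset of $S$.

Suppose an alternating product of $\sigma_+$ and $\sigma_-$ takes a point of a mirror to a point of a mirror belonging to the next excursion. Then the orbit meets $\bd X$ twice, so it is a chord.

\subsection{Twisting near a boundary chord}
Let $\gamma$ be a boundary chord, with collar function $h\geq0$. Let $U_c\subset S$ be the set of vectors whose excursion on the side of $\gamma$ enters $\{h<c\}$.

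\begin{lemma}\label{L:annulus}
For small $c$, the set $U_c$ is open, connected and relatively compact, and $K_\gamma=\bigcap_c\overline{U_c}$. So $K_\gamma$ is a continuum, and it has positive area. There is a homeomorphism $U_c\setminus K_\gamma\cong(0,c)\times S^1$ whose first coordinate, the \emph{depth}, tends to zero exactly at $K_\gamma$. The two mirrors adjacent to $\gamma$ end in two lines $(0,c)\times\{\mathrm{point}\}$.
\end{lemma}

\begin{proof}
Fix a small $c_0$, and consider the vectors at which orbits enter $\{h\leq c_0\}$ on their way to $\{h<c\}$. Along this part of the orbit $h$ decreases. So as $c\to0$ every limit of these vectors is absorbed by $\gamma$, and by Corollary \ref{C:trap} its backward orbit reaches $\beta$. By compactness and transversality, for small $c$ all these orbits come from a compact subset of $S$ in bounded time, without an earlier visit to $\{h<c\}$. This shows that $U_c$ is relatively compact and $K_\gamma=\bigcap_c\overline{U_c}$. The orbits that cross $\gamma$ form a nonempty open subset of $K_\gamma$.

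An orbit from $U_c\setminus K_\gamma$ \emph{turns} at a crossing of $\mu$ where $p\leq0$ just before and $p\geq0$ just after. Its depth is the value $x\in(0,c)$ of $h$ there. For each $x$, the turning vectors form two closed intervals, one for each direction of crossing. The endpoints of these intervals are tangent to the two halves of the leaf. They belong to the two shots that make up the leaf, and each shot contains one endpoint of each interval. So the intervals join to form a circle. This gives the homeomorphism and the two lines.

Finally, a component of $U_c$ missing the connected set $U_c\setminus K_\gamma$ would be open and compact in $S$. Hence $U_c$ is connected.
\end{proof}

We call the two lines in Lemma \ref{L:annulus} the \emph{spirals} of $\gamma$.

\begin{lemma}\label{L:spiral}
Let $I$ be a spiral of $\gamma$.
\begin{itemize}
\item[(a)] A path $\zeta:[0,1]\to S$ with $\zeta^{-1}(K_\gamma)=\{1\}$ has unbounded angle in $(0,c)\times S^1$ near its end. In particular, it meets $I$ in infinitely many points.
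\item[(b)] If a continuum $Z\subset S$ meets $K_\gamma$, is not contained in $K_\gamma$, and is disjoint from $I$, then $\bd K_\gamma\subset Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Crossing $\gamma$ is an open condition, so the orbit of $\zeta(1)$ converges to $\gamma$. Fix one of its crossings of $\mu$ deep in the collar. For $s$ near $1$, the orbit of $\zeta(s)$ has a corresponding crossing. Let $\nu(s)$ be the number of further crossings until it turns. Then $\nu(s)\to\infty$ as $s\to1$. This number changes only when $\zeta(s)$ passes a spiral, and then by $\pm1$ according to the direction of passage. So it counts half-turns in the annulus.

(b) Take $c$ so small that $Z\not\subset\overline{U_c}$. For each $c'<c/2$, $Z$ contains a subcontinuum in $[c',c/2]\times S^1$ that meets both boundary circles. This subcontinuum lies in the rectangle obtained by cutting along $I$.

Let $B$ be a small disk about a point of $\bd K_\gamma$. It contains a path as in (a). For small $c'$, part of this path crosses the rectangle from one copy of $I$ to the other, and so meets $Z$. Thus $Z$ meets every such disk.
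\end{proof}

\begin{lemma}\label{L:limit}
Let $\gamma,\gamma'$ be boundary chords, possibly equal. Let $w$ be an alternating product of the $\sigma_\pm$, possibly empty, which carries orbits from the side of $\gamma$ to an excursion on the side of $\gamma'$. Suppose $w$ is defined near $K_\gamma$. Then the image under $w$ of a spiral of $\gamma$ cannot converge to $K_{\gamma'}$ while avoiding $K_{\gamma'}$.
\end{lemma}

\begin{proof}
Suppose it does. The spiral comes from shots $\alpha_x$, with $x$ tending to an endpoint of $\gamma$. After the excursions prescribed by $w$, they turn in the collar of $\gamma'$ at a depth tending to zero. Since there are finitely many chords, for $x$ near the endpoint none of these shots is a chord. So they all turn with the same direction of crossing, at a time that depends continuously on $x$. Continue $\alpha_x$ past this time for as long as $\gamma'$ takes to go from $\mu$ to its next endpoint. We obtain a continuous family of geodesic arcs $\hat\alpha_x$. They avoid the boundary chords, and both of their endpoints tend to $\bd X$.

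By Poincar\'e recurrence, there is a geodesic segment $\eta\subset D\setminus\bd X$ that starts transversally on $\gamma$ and ends on a boundary chord. It cannot be tangent to $\hat\alpha_x$, for then $\hat\alpha_x$ would meet a boundary chord or $\eta$ would meet $\bd X$. For $x$ near the endpoint, neither arc passes through an endpoint of the other. Hence the number of intersections of $\hat\alpha_x$ with $\eta$ is constant.

On the other hand, $\alpha_x$ begins by following $\gamma$ for more and more passes, and each pass crosses $\eta$. This is a contradiction.
\end{proof}

\subsection{The core is the whole orbit space}

\begin{theorem}\label{T:core}
$D$ has no boundary chord. Hence $X=D$ is a disk, and no simple chord of $X$ has a contracting side.
\end{theorem}

\begin{proof}
Suppose there are boundary chords. For a boundary chord $\gamma$ of $D_\pm$, let $w_j$ be the alternating product of $j$ involutions that begins with $\sigma_\mp$. Thus $w_j(K_\gamma)$ describes the orbits coming from $\gamma$ after $j$ further excursions.

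The sets $w_{2j}(K_\gamma)$ are disjoint, since their backward orbits are absorbed after different numbers of excursions. They have equal positive area, so they cannot all be defined. Let $j$ be the least index, over all boundary chords $\gamma$, for which the next excursion of some vector in $w_j(K_\gamma)$ is absorbed. Then $w_j$ is defined near $K_\gamma$ for every $\gamma$.

Fix $\gamma$ realizing this minimum. Put $w=w_j$ and $Z=w(K_\gamma)$. Let $\gamma_1,\dots,\gamma_k$ and $I_0,\dots,I_k$ be the boundary chords and mirrors on the side of the next excursion.

{\bf Step 1.} \emph{Each $I_i$ is either disjoint from $Z$ or contained in $Z$.}

Otherwise $I_i$ contains a path that meets $Z$ only at its end. Its last part pulls back under $w$ to a path ending on $K_\gamma$. By Lemma \ref{L:spiral}(a), this path meets a spiral of $\gamma$ in infinitely many points. Each of them gives a chord, and their starting points are distinct. This is impossible.

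{\bf Step 2.} \emph{$Z$ is contained in some $K_{\gamma_i}$.}

Let $i$ be the least index such that $Z$ meets $K_{\gamma_i}$. The mirror $I_{i-1}$ is not contained in the compact set $Z$. Indeed, $I_0$ is not relatively compact, and for $i>1$ the mirror $I_{i-1}$ accumulates on $K_{\gamma_{i-1}}$. So $I_{i-1}\cap Z=\emptyset$ by Step 1.

If $Z\not\subset K_{\gamma_i}$, then $\bd K_{\gamma_i}\subset Z$ by Lemma \ref{L:spiral}(b). Hence the spiral of $\gamma_i$ in $I_{i-1}$ converges to $Z$ without meeting it. Its image under $w^{-1}$ converges to $K_\gamma$ without meeting it. Since $w^{-1}$ is the product $w_j$ associated with $\gamma_i$, this contradicts Lemma \ref{L:limit}.

{\bf Step 3.} The continuum $w^{-1}(K_{\gamma_i})$ meets $K_\gamma$, so $\gamma_i$ also realizes the minimum. By Step 2 applied to $\gamma_i$, this continuum is contained in $K_\gamma$. Therefore $w(K_\gamma)=K_{\gamma_i}$. Now $w$ takes a spiral of $\gamma$ to a curve that converges to $K_{\gamma_i}$ and avoids it. This contradicts Lemma \ref{L:limit} again.

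So $D=X$, and Lemma \ref{L:disk} gives the remaining claims.
\end{proof}

\section{Infinite existence of minimal $G$-hypersurfaces}\label{S:proof}

By Theorem \ref{T:core}, $\sigma_\pm$ are now involutions of the whole disk $S$. Each has a single mirror $I_\pm$, which is a proper arc. The return map $f=\sigma_-\sigma_+$ is a homeomorphism of $S$ that preserves area and orientation. All of this applies to any simple chord $\beta$ of $X$.

\subsection{Exactly two chords}

\begin{proposition}\label{P:two}
There is exactly one chord $\beta'\neq\beta$. It is simple and crosses $\beta$ once.
\end{proposition}

\begin{proof}
The involution $\sigma_\pm$ reverses orientation, so it exchanges the two sides of $I_\pm$. Thus both mirrors bisect the area of $S$, and they meet at some point $z$. The orbit of $z$ is a chord $\beta'$ that crosses $\beta$ once.

By Corollary \ref{C:trap}, every chord other than $\beta$ crosses $\beta$. Let $Q\subset S$ be the finite $f$-invariant set of vectors tangent to chords. Let $R$ be a component of $I_+\setminus Q$ joining the end $\infty$ of $S$ to a point $z_1\in Q$. The arcs $f^j(R)$, $j\in\mZ$, are disjoint, since a common point of two of them would lie on a chord.

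Suppose $Q$ has a second point $z_2$. Let $f_1$ be a power of $f$ that fixes $Q$ pointwise. The arcs $f_1^j(R)$ join $\infty$ to $z_1$ in the sphere $S\cup\{\infty\}$, so they are cyclically ordered. The position of $z_2$ turns this into a linear order preserved by $f_1$. Hence the sequence $f_1^j(R)$ is monotone. The disks between consecutive arcs are then disjoint and have equal positive area, which is impossible. So $Q=\{z\}$.

Finally, consider the shots in $D_\pm$, stopped at $\beta$. They form a continuous family, and none of them returns to $\bd X$. Their self-crossings are transverse and stay away from their endpoints, so the number of self-crossings is constant. It is zero by Lemma \ref{L:noncontract}(c). Both halves of $\beta'$ belong to these families, so $\beta'$ is simple.
\end{proof}

\subsection{The rotation number}
Let $\mathbb A=S\setminus\{z\}$. The arc $R$ joins the two ends of this annulus, and its iterates are disjoint. We relate their order to the number $k_j(v)$ of crossings of $\beta'$ made by the orbit from $v\in\mathbb A$ to $f^j(v)$.

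Choose a continuous function $\xi$ on $X$, smooth in the interior, with $\beta'=\{\xi=0\}$ and $d\xi\neq0$ along the interior of $\beta'$. Choose also a continuous $\rho\geq0$, positive in the interior, with $\rho\,|d\xi|\to0$ at $\bd X$. Then
\[
\Theta(v)=-\arg\big(\xi+i\rho\,d\xi(v)\big)
\]
is a continuous circle-valued function on the complement of the orbit of $\beta'$ in $Y$. Along an orbit it takes the values $\pm\pi/2$ exactly at the crossings of $\beta'$, and it increases through them.

On $\mathbb A$ the function $\Theta$ has degree $\pm1$. So it lifts to a real function on the universal cover, with $\Theta\circ T=\Theta+2\pi$ for a generator $T$ of the deck group. Lift $f$ to $\tilde f$ by following the flow. Then
\begin{equation}\label{E:count}
\big|\Theta(\tilde f^j\tilde v)-\Theta(\tilde v)-\pi k_j(v)\big|\leq\pi .
\end{equation}
Fix a lift $\tilde R$ of $R$. The lines $T^i\tilde f^j(\tilde R)$ are disjoint, so they are linearly ordered, with $T$ increasing. The map $\tilde f$ preserves this order and commutes with $T$. Let $\tau$ be its translation number. Thus $\tilde f^j(\tilde R)$ lies between $T^{i-2}\tilde R$ and $T^{i+2}\tilde R$, where $i=\lfloor j\tau\rfloor$. Let $\tau'$ be the corresponding number with the roles of $\beta$ and $\beta'$ exchanged.

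\begin{lemma}\label{L:rotation}
\begin{itemize}
\item[(a)] $\tau$ is irrational.
\item[(b)] $\tau,\tau'>0$ and $\tau\tau'=1$.
\item[(c)] Fix an end of $R$. Suppose the shots near this end cross $\beta'$ a bounded number of times before reaching $\beta$. Suppose also that, for each $j$, $k_j(v)\leq 2\lambda j+C$ for all $v\in R$ close enough to this end, with $C$ independent of $j$. Then $\tau\leq\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\tau=i/j$, then $f_2=T^{-i}\tilde f^j$ has translation number zero. The lines $f_2^l(\tilde R)$ form a strictly monotone sequence between $T^{-1}\tilde R$ and $T\tilde R$. This gives infinitely many disjoint strips of equal positive area in a region of finite area.

(b) Let $v\in\mathbb A$ be recurrent, say $f^{j_l}(v)\to v$. Then $\tilde f^{j_l}\tilde v$ is close to $T^{i_l}\tilde v$ for some integers $i_l$. By the definition of $\tau$, $i_l=j_l\tau+O(1)$. By \eqref{E:count}, $k_{j_l}(v)=2i_l+O(1)$. The orbit crosses $\beta$ exactly $2j_l$ times meanwhile. So the ratio of crossings of $\beta'$ to crossings of $\beta$ tends to $\tau$. The same orbit is recurrent for the section of $\beta'$, along the same times up to a bounded shift. Hence the inverse ratio tends to $\tau'$.

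(c) The function $\Theta$ is constant on the arc of $\bd X$ from which the shots defining $R$ start. So the first hypothesis says that $\Theta$ is bounded near the given end of $\tilde R$. By \eqref{E:count}, $\Theta\leq2\pi\lambda j+C'$ near that end of $\tilde f^j(\tilde R)$.

The level sets $\{\Theta=\pi/2+l\pi\}$ are the lifts of the two rays of $\mathbb A$ that lie over the point $\beta\cap\beta'$. They are lines joining the two ends of the cover. If $i>\lambda j+C''$, one of them separates the given end of $\tilde f^j(\tilde R)$ from that of $T^i\tilde R$. So $\tilde f^j(\tilde R)$ precedes $T^i\tilde R$, and $\tau\leq\lambda$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T:chords}]
By Theorem \ref{T:core} and Proposition \ref{P:two}, only the last assertion remains.

{\bf Step 1.} \emph{One of the two chords is stable.}

Suppose $\beta$ is unstable. An orbit close to $\beta$ crosses $\beta$ at least once in each pass, and crosses $\beta'$ exactly once. Lemma \ref{L:rotation}(c), applied at the end $\infty$ of $R$, gives $\tau\leq1$. If $\beta'$ were also unstable, we would likewise have $\tau'\leq1$. Then $\tau=1$ by Lemma \ref{L:rotation}(b), contrary to Lemma \ref{L:rotation}(a).

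Exchanging the names if necessary, assume $\beta'$ is stable. It is then nonsingular.

{\bf Step 2.} \emph{$\beta'$ has a positive Jacobi field.}

Use the collar of \S\ref{S:collar} for $\beta'$. By Theorem \ref{T:core} both sides are expanding, so $\ell$ has a local maximum at $0$. Stability gives $\ell''(0)\geq0$. Hence $\ell''(0)=\ell'''(0)=0$, and
\begin{equation}\label{E:cubic}
\ell'(x)=O(x^3).
\end{equation}
Since $\ell''(0)=0$, the positive Jacobi fields on the two halves of $\beta'$ fit together smoothly.

{\bf Step 3.} \emph{An endpoint of $\beta'$ has multiplicity at least $3$.}

Suppose both multiplicities are at most $2$. Consider a geodesic near $\beta'$ with small momentum $p$, between two consecutive crossings of $\mu$. By \eqref{E:clairaut}, $|p|$ changes by a bounded factor during this time. Since $|p|\leq J$, the lowest height of the geodesic is at least $c|p|^{1/m}$. Also $|dh/ds|\leq C|p|/\vartheta$. By \eqref{E:height}, $h$ changes by at most
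\[
C\int_0^{C}\frac{|p|\,ds}{(|p|^{1/m}+s)^m}\leq C|p|^{1/2}\qquad(m=1,2).
\]

Now fix $j$, and take a shot starting on the leaf $\{h=x\}$, with $x$ small. Initially $p=0$. By \eqref{E:jump} and \eqref{E:cubic}, $p=O(|x|^3)$ during the first $2j+1$ passes. So $h$ changes by $O(|x|^{3/2})$ during these passes, and the shot does not cross $\beta'$. Each pass crosses $\beta$ once. Hence $k_j=0$ near the end $z$ of $R$. Lemma \ref{L:rotation}(c) gives $\tau\leq0$, contrary to Lemma \ref{L:rotation}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If there are no singular orbits, $(M/G,\vartheta^2g)$ is a compact Riemannian two-orbifold. Lange \cite{Lan} proved that every such orbifold has infinitely many geometrically distinct closed geodesics of positive length. These lift to minimal $G$-hypersurfaces.

Suppose there are singular orbits. If $X$ has infinitely many chords, Lemma \ref{L:lift} gives the hypersurfaces, and they pass through singular orbits. Otherwise Theorem \ref{T:chords} applies, by Lemma \ref{L:unstable}. Then $M/G$ is a quotient of a disk by a finite group, which gives (i). The stable chord lifts to a hypersurface with a positive Jacobi field, passing through an orbit of codimension $m+2\geq5$. This gives (ii).
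\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
If $\Ric_M>0$, no closed two-sided minimal hypersurface has a positive Jacobi field. If $\dim M\leq4$, all orbits have codimension at most $4$. The same is true if $G_0$ is a torus, because then $m=1$ on every edge, and every corner has slice $\mathbb C^2$. In these two cases \eqref{dag} holds and (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:spheres}]
The closure of the flow of the Killing field is a torus of isometries with a fixed point. It embeds in $SO(3)$, so it is a circle, and it acts with cohomogeneity two. Its singular orbits are fixed points, which form edges of multiplicity $1$, and there are no corners. By Theorem \ref{T:chords}, $X$ has infinitely many chords. Each lifts to a minimal immersion of a cylinder whose two ends are closed up at fixed points, that is, of a two-sphere.
\end{proof}

\end{document}
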